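\documentclass[pra,aps,twocolumn]{revtex4-1}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ketbra}[2]{\vert{#1}\rangle\langle{#2}\vert}

\begin{document}

\title{Unitary expansion of the time evolution operator at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the time evolution operator as a product of unitary factors, one for each perturbative order, that converges for every coupling strength and every time whenever the interaction is bounded. The generators are finite sums of commutators and do not depend on the coupling, which enters only through a conformally mapped variable. We also enlarge the known convergence domain of the usual product in powers of the coupling, and prove that this product can diverge.
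\end{abstract}

\maketitle

\section{Introduction}

Few time-dependent quantum problems can be solved in closed form, and much of what is known about the others comes from expansions in a coupling constant. One separates from the Hamiltonian a solvable part $\wh H_0$ and passes to the interaction picture, where the evolution operator obeys ($\hbar=1$)
\be\label{Schro}
\frac{\partial \wh U(t)}{\partial t}=-i\lambda \wh H(t)\wh U(t),\qquad \wh U(0)=\wh I .
\ee
We take $\lambda\ge0$, since a sign can be absorbed in $\wh H$. We assume that $\wh H(t)$ is Hermitian and piecewise strongly continuous, with $\|\wh H(t)\|\le h(t)$ for a piecewise continuous function $h$. The Hilbert space is arbitrary and $\wh H_0$ may be unbounded. The size of the perturbation is measured by $\lambda\Lambda$, where
\be
\Lambda(t)=\int_0^t h(t')\,dt' .
\ee

The Dyson series~\cite{Dyson49} converges for all $\lambda\Lambda$, but its truncations are not unitary. Zagury, Arag\~ao, Casanova and Solano~\cite{Zagury10} used instead the product
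\be\label{old}
\wh U=e^{-i\lambda \wh W_1}e^{-i\lambda^2\wh W_2}\cdots e^{-i\lambda^{N-1}\wh W_{N-1}}\,\wh U_N ,
\ee
where the $\wh W_n$ are Hermitian and independent of $\lambda$, and $\wh U_N-\wh I={\cal O}(\lambda^N)$. This product goes back to Wilcox~\cite{Wilcox67}. Its convergence was not studied in Ref.~\cite{Zagury10}. The best condition known to us is $\lambda\Lambda<0.65846$, which Arnal, Casas, Chiralt and Oteo~\cite{Arnal21} obtained by numerical extrapolation of a majorant. The other standard unitary expansions also come with a threshold. The Magnus series~\cite{Magnus54} converges for $\lambda\Lambda<\pi$, and this constant is optimal~\cite{Casas07,Moan08}. For the Fer product~\cite{Fer58}, the condition $\lambda\Lambda<2$ of Ref.~\cite{Blanes98} was recently improved to $2.6058$~\cite{Bagnasacco26a}, and to $6.2106$ for a qubit~\cite{Bagnasacco26b}. Beyond a threshold one can cut the time interval into slices, but the slices must then be changed as $\lambda$ grows.

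In this paper we remove the threshold while keeping the structure of Eq.~(\ref{old}). We show that, for every $t$ and every $\lambda\ge0$,
\be\label{new}
\wh U=e^{-i\mu \wh V_1}e^{-i\mu^2\wh V_2}e^{-i\mu^3\wh V_3}\cdots ,\qquad \mu=1-e^{-12\lambda\Lambda},
\ee
with convergence in operator norm. Each $\wh V_n$ is Hermitian, independent of $\lambda$, and a finite combination of time integrals of nested commutators with at most $n$ entries $\wh H$. Moreover,
\be\label{main}
\|\wh V_n\|\le\frac1{6n}\qquad\text{for all }n .
\ee
As in Eq.~(\ref{old}), the first $N-1$ factors are unitary and reproduce $\wh U$ up to ${\cal O}(\lambda^N)$. We complement this with two results on Eq.~(\ref{old}) itself. It converges for $\lambda\Lambda<3/4$, and there is a bounded Hamiltonian for which it diverges at almost every large $\lambda$. The change of variable is therefore necessary.

Conformal maps are a familiar tool for resumming power series~\cite{LeGuillou77}. Logarithmic derivatives have been used to generate the exponents of the Zassenhaus formula~\cite{Casas12}, and majorants to study scalar power products~\cite{Gingold95}. A change of variable in a product of noncommuting factors is a nonlinear problem, however, and the estimate that controls it on the whole unit disc is our main step. In Section II we construct the expansion and bound its error; in Section III we treat three examples; and Section IV contains our conclusions.

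\section{The method}

Every power series $\wh I+{\cal O}(x)$ with operator coefficients has exactly one formal factorization $e^{-ix\wh Z_1}e^{-ix^2\wh Z_2}\cdots$. Indeed, the coefficient of $x^n$ in this product is $-i\wh Z_n$ plus a polynomial in $\wh Z_1,\dots,\wh Z_{n-1}$. We define $\wh W_n$ and $\wh V_n$ by applying this to $\wh U$, with $x=\lambda$ and $x=\mu$ respectively. We write $\ad\wh X=[\wh X,\,\cdot\,]$, so that $\|\ad\wh X\|\le2\|\wh X\|$.

Let us first take the simpler case $x=\lambda$. The remainders in Eq.~(\ref{old}) obey $\partial_t\wh U_n=-i\wh H_n\wh U_n$, with $\wh H_n=\sum_{j\ge n}\lambda^j\wh H_{n,j}$ and $\wh H_1=\lambda\wh H$. The recursion of Refs.~\cite{Zagury10,Arnal21} reads $\wh W_n=\int_0^t\wh H_{n,n}\,dt'$ and
\begin{align}\label{Hn}
\wh H_{n+1}={}&e^{i\lambda^n\ad\wh W_n}\big(\wh H_n-\lambda^n\wh H_{n,n}\big)\nonumber\\
&+\sum_{m\ge1}\frac{m}{(m+1)!}\big(i\lambda^n\ad\wh W_n\big)^m\lambda^n\wh H_{n,n}.
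\end{align}
Define
\be
\phi_n(t)=2\sum_{j\ge n}\lambda^j\int_0^t\|\wh H_{n,j}\|\,dt' ,
\ee
and call $y_n(t)$ the term $j=n$ of this sum. Since $\|\lambda^n\ad\wh W_n\|\le y_n$, Eq.~(\ref{Hn}) gives
\be\label{phi}
\phi_{n+1}\le\int_0^te^{y_n}(\dot\phi_n-\dot y_n)\,dt'+\psi(y_n),
\ee
where $\psi(y)=\sum_{j\ge2}\alpha_jy^j$ and $\alpha_j=(j-1)/(j\cdot j!)$. Note that
\be
e^y(1-y)=1-\sum_{j\ge2}j\alpha_jy^j\le1-\psi(y).
\ee
Hence $\phi_n(t)\le1$ implies $\phi_{n+1}(t)\le e^{y_n}(1-y_n)+\psi(y_n)\le1$.

To start this induction, let $\tau=2\lambda\Lambda$. By Eq.~(\ref{Hn}) with $n=1$, the term of order $\lambda^j$ in $\dot\phi_2$ is at most $\alpha_j\,d\tau^j/dt$. In particular $y_2\le y\equiv\tau^2/4$, and Eq.~(\ref{phi}) gives
\begin{align}
\phi_3&\le\psi(y)+\sum_{j\ge3}\alpha_j\tau^j\sum_{m\ge0}\frac{y^m}{m!}\frac{j}{j+2m}\nonumber\\
&\le\psi(y)+\sum_{j\ge3}\alpha_j\tau^j\Big[1+\frac{j}{j+2}(e^y-1)\Big].
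\end{align}
At $\tau=3/2$ we have $e^y-1<0.7551$ and $\psi(y)<0.103$. The terms $j=3,4,5$ are below $0.545$, $0.238$ and $0.078$. The others add up to less than $0.030$, because $\sum_{j\ge6}\alpha_j\tau^j<0.017$. The total is below $0.994$, so $\phi_n\le1$ for all $n\ge3$ when $\lambda\Lambda=3/4$. Now $\phi_n$ is a series in $\lambda$ with nonnegative coefficients that starts at $\lambda^n$, and $\|\wh U_n-\wh I\|\le\phi_n/2$ by unitarity. Therefore
\be\label{radius}
\|\wh U_N-\wh I\|\le\frac12\Big(\frac{4\lambda\Lambda}{3}\Big)^N,\qquad N\ge3,\quad\lambda\Lambda\le\frac34 .
\ee
The bound on $\phi_n$ did not use hermiticity. The radius $3/4$ thus holds in any Banach algebra, which is the setting of Ref.~\cite{Arnal21}.

This argument needs a sum over all orders to be small, and so it cannot reach large couplings. We now derive a criterion that only asks each order to be small. Fix $t$, with $\Lambda=\Lambda(t)>0$, regard $\wh U$ as a function of a variable $\mu$ that vanishes at $\lambda=0$, and set
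\be\label{Cdef}
\wh C(\mu)=i\,\wh U^{-1}\mu\frac{\partial\wh U}{\partial\mu}=\sum_{n\ge1}\mu^n\wh C_n .
\ee
Let $\wh R_k=e^{-i\mu^k\wh V_k}e^{-i\mu^{k+1}\wh V_{k+1}}\cdots$ be the tail of the formal product. Differentiating factor by factor, we get
\be\label{Csum}
\wh C(\mu)=\sum_{k\ge1}k\mu^k\,\wh R_{k+1}^{-1}\wh V_k\wh R_{k+1}.
\ee
It is important that $\wh U^{-1}$ stands on the left in Eq.~(\ref{Cdef}), because each $\wh V_k$ is then conjugated only by factors of higher order. If $[\mu^m]$ denotes the coefficient of $\mu^m$, Eq.~(\ref{Csum}) becomes the recursion
\begin{align}\label{rec}
n\wh V_n=\wh C_n-\sum_{1\le k<n/2}[\mu^{n-k}]\Big(&\cdots e^{i\mu^{k+2}\ad\wh V_{k+2}}\nonumber\\
&\times e^{i\mu^{k+1}\ad\wh V_{k+1}}\Big)k\wh V_k ,
\end{align}
whose right-hand side contains only $\wh V_1,\dots,\wh V_{n-1}$. If the $\wh C_n$ are Hermitian, so are the $\wh V_n$.

We claim that
\be\label{crit}
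\sup_n\|\wh C_n\|\le\frac1{10}\quad\Longrightarrow\quad\|\wh V_n\|\le\frac1{6n}\ \text{ for all }n .
\ee
The proof is by induction. Suppose that the bound holds for all $j<n$, so that $\|\ad\wh V_j\|\le1/(3j)$. Then Eq.~(\ref{rec}) gives
\be\label{maj}
n\|\wh V_n\|\le\frac1{10}+\frac16\sum_{1\le k<n/2}e_{k,n-k},
\ee
where
\be
\sum_{m\ge0}e_{k,m}\mu^m=\exp\Big(\frac13\sum_{j>k}\frac{\mu^j}{j}\Big).
\ee
Differentiating this generating function, we find for $m>k$
\begin{align}\label{ekm}
m\,e_{k,m}&=\frac13\sum_{j=k+1}^me_{k,m-j}\le\frac13\sum_{l=0}^me_{k,l}\nonumber\\
&\le\frac13\exp\Big(\frac13\sum_{j=k+1}^m\frac1j\Big)\le\frac13\Big(\frac mk\Big)^{1/3}.
\end{align}
The second inequality holds because only the terms $j\le m$ of the exponent affect $e_{k,0},\dots,e_{k,m}$. Thus $e_{k,n-k}\le\frac13k^{-1/3}(n-k)^{-2/3}$. This bound is a convex function of $k$, so it is at most its own integral over $[k-\frac12,k+\frac12]$. These intervals all lie in $[0,n/2]$, and therefore
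\begin{align}
\sum_{1\le k<n/2}e_{k,n-k}&\le\frac13\int_0^{1/2}\frac{dx}{x^{1/3}(1-x)^{2/3}}=\int_0^1\frac{z\,dz}{1+z^3}\nonumber\\
&=\frac{\pi}{3\sqrt3}-\frac{\ln2}{3}<\frac25 ,
\end{align}
with $z^3=x/(1-x)$. Equation~(\ref{maj}) now gives $n\|\wh V_n\|\le\frac1{10}+\frac1{15}=\frac16$, which proves the claim.

It remains to find a variable that satisfies the hypothesis of Eq.~(\ref{crit}) and maps all $\lambda\ge0$ into the unit disc. The operator $\wh U$ is an entire function of $\lambda$, and Eq.~(\ref{Schro}) gives
\be\label{K}
\wh K(\lambda)\equiv i\,\wh U^{-1}\frac{\partial\wh U}{\partial\lambda}=\int_0^t\wh U^{-1}(t')\wh H(t')\wh U(t')\,dt' .
\ee
Because $\wh H$ is Hermitian, $\|\wh U^{\pm1}(t')\|\le e^{|{\rm Im}\,\lambda|\Lambda(t')}$. Consequently,
\be\label{Kbound}
\|\wh K(\lambda)\|\le\Lambda\int_0^1e^{2u\Lambda|{\rm Im}\,\lambda|}\,du ,
\ee
however large the real part of $\lambda$ may be. This suggests mapping the disc into a horizontal strip. For a constant $\kappa>0$ we take
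\be\label{map}
\lambda=\ell\zeta,\qquad\mu=1-e^{-\zeta},\qquad\ell=\frac1{\kappa\Lambda}.
\ee
Put $q_n(\zeta)=(1-e^{-\zeta})^{-n}$ and $\wh G(\zeta)=\int_0^{\ell\zeta}\wh K\,d\lambda$. Cauchy's formula and an integration by parts give
\be
\wh C_n=\frac1{2\pi i}\oint\wh G'q_n\,d\zeta=-\frac1{2\pi i}\oint\wh G\,q_n'\,d\zeta ,
\ee
on a small circle around $\zeta=0$. In the strip $|{\rm Im}\,\zeta|\le\pi$ the origin is the only pole of $q_n'$. As ${\rm Re}\,\zeta\to\pm\infty$ in this strip, $q_n'$ decays exponentially while $\wh G$ grows at most linearly. We may therefore move the contour to the lines $\zeta=x\pm i\pi$, on both of which $q_n$ equals $Q_n(x)=(1+e^{-x})^{-n}$. Writing $\wh G(x+i\pi)-\wh G(x-i\pi)$ as an integral of $\wh K$, we obtain
\be\label{average}
\wh C_n=\ell\int_{-\infty}^{\infty}dx\,Q_n'(x)\int_{-\pi}^{\pi}\frac{dy}{2\pi}\,\wh K\big(\ell(x+iy)\big).
\ee
The function $Q_n$ increases from $0$ to $1$, so $\wh C_n/\ell$ is an average of $\wh K$ over the strip. By Eq.~(\ref{Kbound}) and the convexity of the exponential,
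\begin{align}\label{Cbound}
\|\wh C_n\|&\le\frac1\kappa\int_0^1\!\!\int_0^1e^{2\pi uv/\kappa}\,du\,dv\nonumber\\
&\le\frac1\kappa\Big[1+\frac{e^{2\pi/\kappa}-1}{4}\Big].
\end{align}
For $\kappa=12$ the last expression is below $0.098$. This proves Eq.~(\ref{main}).

The series $\sum_n|\mu|^n\|\wh V_n\|$ thus converges for $|\mu|<1$, and the product in Eq.~(\ref{new}) converges uniformly on compact subsets of the disc. Its limit is analytic and has the same Taylor series as $\wh U$, which is also analytic in the disc. The two coincide, and Eq.~(\ref{new}) follows because every $\lambda\ge0$ corresponds to some $\mu\in[0,1)$. For such $\mu$ all factors are unitary. With $\xi=Ne^{-12\lambda\Lambda}$, the truncation error is then
\be\label{error}
\Big\|\wh U-\prod_{n=1}^{N-1}e^{-i\mu^n\wh V_n}\Big\|\le\sum_{n\ge N}\frac{\mu^n}{6n}\le\frac{e^{-\xi}}{6\xi}.
\ee

The generators are easy to write down. Iterating the Heisenberg equation in Eq.~(\ref{K}) gives $\wh K=\sum_{m\ge1}\lambda^{m-1}\wh K_m$, with the Hermitian coefficients
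\begin{align}
\wh K_m=i^{m-1}&\int_0^tdt_1\cdots\int_0^{t_{m-1}}dt_m\nonumber\\
&\times[\wh H(t_m),\dots[\wh H(t_2),\wh H(t_1)]\dots].
\end{align}
Substituting $\lambda=-\ell\ln(1-\mu)$, we get
\be\label{Stirling}
\wh C_n=\sum_{m=1}^n\frac{(m-1)!}{(n-1)!}\,c(n,m)\,\ell^m\wh K_m ,
\ee
where $c(n,m)$ are the unsigned Stirling numbers of the first kind. Equations~(\ref{rec}) and (\ref{Stirling}) show that $\wh V_n$ has the form announced in the Introduction. The first terms are
\begin{align}
\wh V_1&=\ell\wh K_1,\qquad 2\wh V_2=\ell\wh K_1+\ell^2\wh K_2,\nonumber\\
3\wh V_3&=\ell\wh K_1+\tfrac32\ell^2\wh K_2+\ell^3\wh K_3-i[\wh V_2,\wh V_1],\nonumber\\
4\wh V_4&=\wh C_4-i[\wh V_3,\wh V_1].
\end{align}

By Eq.~(\ref{error}), an accuracy $\varepsilon\le1/e$ is reached once $N\ge e^{12\lambda\Lambda}\ln(1/\varepsilon)$. The exponential dependence on $\lambda\Lambda$ is not an artifact of the estimates: for constant $\wh H$ and $h=\|\wh H\|$ one has $\wh V_n=\ell\wh K_1/n$, whose norm is $1/(12n)$. The number of exponentials can nevertheless be made linear in $\lambda\Lambda$. To this end we group the orders in dyadic blocks, as in the modified Fer expansion of Ref.~\cite{Arnal21}:
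\be\label{blocks}
\wh U=e^{-i\wh X_0}e^{-i\wh X_1}\cdots,\qquad\wh X_j=\sum_{2^j\le n<2^{j+1}}\mu^n\wh Y_n .
\ee
This again determines Hermitian operators $\wh Y_n$ order by order. The $j$th factor contributes $\int_0^1d\sigma\,e^{i\sigma\ad\wh X_j}\mu\,\partial_\mu\wh X_j$ to $\wh C$, conjugated by the later factors. Hence only operators $\ad\wh Y_l$ with $l>k/2$ act on $k\wh Y_k$, and the sum that corresponds to Eq.~(\ref{rec}) runs over $k<2n/3$. Assume that $\|\wh Y_l\|\le1/(16l)$ for $l<n$, and put $m=n-k>n/3$. The argument of Eq.~(\ref{ekm}) bounds the coefficient that multiplies $k\|\wh Y_k\|$ by
\be
\frac1{8m}\exp\Big(\frac18\sum_{k/2<l\le m}\frac1l\Big)\le\frac3{8n}\Big(\frac{6n}{k}\Big)^{1/8}.
\ee
The sum of these numbers over $k<2n/3$ is at most $\frac27\,9^{1/8}<\frac25$. For $\kappa=30$, Eq.~(\ref{Cbound}) gives $\|\wh C_n\|<\frac3{80}$, so that $n\|\wh Y_n\|\le\frac3{80}+\frac1{40}=\frac1{16}$ and the induction closes. As before, Eq.~(\ref{blocks}) converges for all $\lambda\ge0$, now with $\mu=1-e^{-30\lambda\Lambda}$. The first
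\be
\big\lceil\,44\lambda\Lambda+\log_2\ln(1/\varepsilon)\,\big\rceil
\ee
factors give accuracy $\varepsilon$. The grouping saves exponentials, but not commutators.

\section{Examples of applications}

We consider three examples: i) a qubit driven by two pulses, for which no change of variable can rescue the Magnus series; ii) the Jaynes-Cummings model without the rotating-wave approximation; iii) a modulated chain, for which Eq.~(\ref{old}) diverges.

For the qubit, let $\wh H=\wh\sigma_z$ during a unit time and then $\wh H=\eta\wh\sigma_x$ during another, with $0<\eta\le1$. Then $\wh U=e^{-i\lambda\eta\wh\sigma_x}e^{-i\lambda\wh\sigma_z}$, and Eq.~(\ref{new}) with $\Lambda=2$ holds for all $\lambda$ and $\eta$. Suppose that the Magnus exponent $\wh\Omega=\ln\wh U$ converged in the unit disc, for every $\eta$, after one fixed analytic substitution $\lambda=f(\mu)$ with $f(0)=0$ that reaches $\lambda=\pi$. We use the eigenvalue collision that limits the Magnus series~\cite{Casas07,Moan08}. The image of the disc contains a neighborhood of $\pi$. For small $\eta$, Hurwitz's theorem gives a point of this neighborhood where
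\be
\tfrac12{\rm Tr}\,\wh U=\cos(\eta\lambda)\cos\lambda=-1 .
\ee
There the traceless matrix $\wh\Omega$ has distinct eigenvalues $\pm i\theta$ with $\cos\theta=-1$, which forces $\wh U=-\wh I$. But the $\wh\sigma_x$ component of $\wh U$ is $-i\sin(\eta\lambda)\cos\lambda\ne0$, a contradiction. The product form is thus essential for global convergence.

Next we take a cavity mode coupled to a qubit,
\be
\wh H_{\rm tot}=\omega\wh a^\dagger\wh a+g(\wh a+\wh a^\dagger)\wh\sigma_x+\omega_0\wh\sigma_z/2 ,
\ee
whose ultrastrong and deep strong coupling regimes~\cite{Casanova10} were explored numerically in Ref.~\cite{Zagury10}. We choose the first two terms as $\wh H_0$ and set $\lambda=\omega_0/2$. In the eigenbasis $|\pm\rangle$ of $\wh\sigma_x$,
\be
\wh H(t)=e^{i\wh H_+t}e^{-i\wh H_-t}\ketbra{+}{-}+{\rm H.c.},
\ee
where $\wh H_\pm=\omega\wh a^\dagger\wh a\pm g(\wh a+\wh a^\dagger)$. This operator is strongly continuous and has norm one, so $\Lambda=t$. By Eq.~(\ref{radius}), the product in powers of $\omega_0$ converges for $\omega_0t<3/2$. Equation~(\ref{new}), with $\mu=1-e^{-6\omega_0t}$, converges at all times, and one set of generators $\wh V_n(t)$ serves for every qubit frequency. The bound~(\ref{error}) is independent of $g$, of $\omega$ and of the initial state, and it requires no cutoff in the photon number.

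Our last example is a particle that hops on the sites $|0\rangle,|1\rangle,\dots$ of a chain. We will construct a Hamiltonian with $\Lambda=8\pi$, a constant $\rho$ and integers $L_k\to\infty$ such that
\be\label{lower}
|\langle0|\wh W_{L_k}|L_k\rangle|\ge\rho^{-L_k}.
\ee
The idea is arithmetic. Up to known factors, these matrix elements are rational numbers with at most exponentially large denominators, so they cannot be very small unless they vanish.

We mark some sites, including $0$, so that the chain is divided into consecutive segments of lengths $d\ge2$. The odd-numbered segments are active for $0\le t<2\pi$, and the even-numbered ones for $2\pi\le t\le4\pi$. We take $\wh H=\wh A+\wh A^\dagger$, where each active segment $[r,s]$ of length $d$ contributes to $\wh A$ the term $e^{it}\wh J+e^{-i(d-1)t}\wh E$, with
\be
\wh J=\sum_{j=r+1}^{s-1}\ketbra{j-1}{j},\qquad\wh E=\ketbra{s-1}{s}.
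\ee
Then $\|\wh H\|\le2$, and we evaluate everything at $t=4\pi$. The operator $\wh W_n$ is an integral of products of $n$ factors $\wh H$, each of which moves the particle by one site. In $\langle0|\wh W_n|n\rangle$ we may therefore replace $\wh H$ by $\wh A$, and we do so.

The evolution generated by $\wh A$ on an active segment is explicit. We factor out $e^{-\lambda(e^{it}-1)\wh J}$, which is the identity after one period, and use $\wh E\wh J=\wh E^2=\wh J^d=0$. The result is
\begin{align}
&\wh I-i\lambda\int_0^{2\pi}e^{-i(d-1)t}e^{\lambda(e^{it}-1)\wh J}\wh E\,dt\nonumber\\
&\qquad=\wh I+\beta_d\lambda^d\ketbra{r}{s},\qquad\beta_d=\frac{-2\pi i}{(d-1)!}.
\end{align}
The full evolution is the product of these operators, with the even segments on the left. It connects only marked sites, and so do the $\wh W_n$. For marked $r<s$, let $B(r,s)$ be the product of the $\beta_d$ over the segments in $[r,s]$, and write
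\begin{align}
\langle r|\wh U|s\rangle&=\lambda^{s-r}B(r,s)\,\chi(r,s),\nonumber\\
-i\langle r|\wh W_{s-r}|s\rangle&=B(r,s)\,w(r,s).
\end{align}
Here $\chi$ is $0$ or $1$. It is $1$ for one segment and $0$ for three or more. Expanding Eq.~(\ref{old}), we find
\be\label{paths}
\chi(r,s)=\sum_{\rm paths}\frac{w(r_0,r_1)\cdots w(r_{q-1},r_q)}{\prod_\delta m_\delta!}.
\ee
The sum runs over marked sites $r=r_0<\dots<r_q=s$ whose steps $r_i-r_{i-1}$ are nondecreasing, and $m_\delta$ is the number of steps of length $\delta$. The path with $q=1$ contributes $w(r,s)$, so Eq.~(\ref{paths}) determines $w$ recursively. Each $w(r,s)$ is rational, and depends only on the list of segment lengths in $[r,s]$ and on the parity of the first segment.

We need two bounds on these numbers. Let $b_n$ be the largest $|w|$ over intervals of $n$ segments, and let $S_n=\sum_{j\le n}b_j8^{-j}$. Equation~(\ref{paths}) gives $S_n\le\frac17+S_{n-1}^2/(1-S_{n-1})$. By induction $S_n\le\frac14$, and hence $|w(r,s)|\le8^{s-r}$.

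The second bound concerns denominators. For a prime $p$, let $\delta_p$ be the smallest difference of an arithmetic progression of marked sites with $p$ steps, and let $\delta_p=\infty$ if there is none. The exponent of $p$ in the denominator of $w(r,s)$ is at most
\be\label{val}
\max\Big\{0,\ \frac{(s-r)/\delta_p-1}{p-1}\Big\}.
\ee
This follows by induction from Eq.~(\ref{paths}). In a path with $q\ge2$, steps shorter than $\delta_p$ contribute no power of $p$, since they also have $m_\delta<p$. If there are $q'\ge1$ other steps, their factors $w$ contribute at most $[(s-r)/\delta_p-q']/(p-1)$. The factorials contribute at most $(q'-1)/(p-1)$, because the exponent of $p$ in $m!$ is at most $(m-1)/(p-1)$ for $m\ge1$. Summing Eq.~(\ref{val}) over the primes, the denominator of $w(r,s)$ is at most
\be\label{den}
\exp\Big[(s-r)\sum_p\frac{\ln p}{(p-1)\delta_p}\Big].
\ee
Counting only progressions inside $[r,s]$, we see in particular that it has no prime factor above $s-r$ and is at most $e^{(s-r)^2}$.

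We now choose the marked sites. The pattern ${\cal P}_1$ is a single segment whose length $L_1$ is a sufficiently large prime. The pattern ${\cal P}_{k+1}$ consists of $p_k$ copies of ${\cal P}_k$ followed by one segment of length $M_k$, so its length is $L_{k+1}=p_kL_k+M_k$. Let $w_k^\pm$ be the values of $w$ across ${\cal P}_k$ for the two possible parities. We have $w_1^\pm=1$, and we assume inductively that $w_k^\pm\ne0$ and that $L_k$ is prime.

By the two bounds above, the numerators of $w_k^\pm$ have ${\cal O}(L_k^2)$ prime factors. By Chebyshev's estimate, the number of primes in $[L_k^3,2L_k^3]$ is at least a constant times $L_k^3/\ln L_k$. We take as $p_k$ one of them that divides neither numerator. Ingham's theorem~\cite{Ingham37} implies that $[x,x+x^{0.63}]$ contains a prime for all large $x$. Applying it with $x=(p_k+2)L_k$, we choose $M_k$ so that $L_{k+1}$ is prime and
\be\label{sizes}
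2L_k\le M_k\le L_{k+1}^{2/3},\qquad L_k^4\le L_{k+1}\le L_k^5 .
\ee

To show that $w_{k+1}^\pm\ne0$, we drop the index $k$ and place ${\cal P}_{k+1}$ on $[0,pL+M]$. Its only progression with $p$ steps is $0,L,\dots,pL$. Indeed, one that contains the last site has difference at least $M\ge2L$, and does not fit. Any other lies in $[0,pL]$ and has difference at most $L$. If the difference were smaller than the prime $L$, the progression would visit every residue modulo $L$, whereas no site congruent to $1$ is marked in $[0,pL]$.

It follows that $p$ does not divide the denominator of $w$ on any subinterval that does not contain $[0,pL]$. Now apply Eq.~(\ref{paths}) to the whole pattern, for which $\chi=0$. No path uses the step from $0$ to $pL$, since the next step $M$ would be shorter. Among the paths with $q\ge2$, exactly one therefore has $p$ in its denominator. It takes $p$ steps of length $L$ and then the step $M$, and its weight is a product of $p$ factors $w_k^\pm$ divided by $p!$. Hence $p$ divides the denominator of $w_{k+1}^\pm$, and these numbers are not zero. Each pattern begins with the previous one, so together they define the marked sites of the whole chain.

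This set contains only short progressions. Given a difference $\delta$, let $j$ be the first index with $M_j>\delta$. The progression cannot cross a segment of length $M_j$ or more, so it stays within one copy of ${\cal P}_{j+1}$ and has fewer than $L_{j+1}$ steps. If $j\ge2$, then $\delta\ge M_{j-1}>L_{j-1}$, and $L_{j+1}<\delta^{25}$ by Eq.~(\ref{sizes}). Thus $\delta_p>p^{1/25}$ for all $p\ge L_2$, and the sum in Eq.~(\ref{den}) converges to a constant $c_1$. Since $w(0,L_k)\ne0$, we conclude that $|w(0,L_k)|\ge e^{-c_1L_k}$.

Finally, $|\beta_d|\ge d^{-d}$ gives $|B(0,L_k)|\ge e^{-T_kL_k}$, where $T_kL_k$ is the sum of $d\ln d$ over the segments of ${\cal P}_k$. By Eq.~(\ref{sizes}), $T_{k+1}\le T_k+L_{k+1}^{-1/3}\ln L_{k+1}$, so the $T_k$ are bounded by a constant $c_2$. This proves Eq.~(\ref{lower}) with $\rho=e^{c_1+c_2}$.

The same matrix element constrains every real substitution $\lambda=\ell\mu+{\cal O}(\mu^2)$ with $\ell>0$. The corresponding generator $\wh V_n$ equals $\ell^n\wh W_n$ plus terms with fewer than $n$ factors $\wh H$, and these cannot connect the sites $0$ and $n$. Therefore
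\be
\|\wh V_{L_k}\|\ge(\ell/\rho)^{L_k}.
\ee
It follows that the product diverges in norm for almost every $\mu>\rho/\ell$. Suppose that it converged on a set ${\cal E}$ of positive measure, contained in a compact interval to the right of $\rho/\ell$. Its factors would tend to $\wh I$ there. Since $\|\wh V_n\|$ or $-\|\wh V_n\|$ lies in the spectrum of $\wh V_n$, we would have $\exp(i\mu^n\|\wh V_n\|)\to1$ on ${\cal E}$. Along $n=L_k$, however, the derivative of this phase is increasing in $\mu$ and tends to infinity uniformly. An integration by parts shows that the integral of the exponential tends to zero on every subinterval, and hence on ${\cal E}$. This contradicts dominated convergence.

Taking $\mu=\lambda$, we see that Eq.~(\ref{old}) diverges for almost every $\lambda>\rho$. Taking the map~(\ref{map}), we see that global convergence fails when $\kappa<1/(8\pi\rho)$. The scale $\ell\propto1/\Lambda$ in Eq.~(\ref{new}) is therefore optimal up to a numerical constant.

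\section{Conclusions}

We have written the time evolution operator of any bounded interaction as a product of unitary factors, one per order and with coupling-independent generators, that converges at all couplings and times with an explicit error bound. For the product in powers of the coupling, we raised the guaranteed radius from $0.658$ to $3/4$ and showed that the best universal radius is finite. We have not optimized the constants. At weak coupling the original product and the Fer product remain the faster choices, and at strong coupling the order required by our expansion grows exponentially with $\lambda\Lambda$. Whether that growth can be avoided with coupling-independent generators, and whether the original product can diverge in a finite-dimensional system, are questions that we leave open.

\end{document}
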